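\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}

\begin{document}

\title{Ordered groups, eigenvectors and knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Clay and Rolfsen: an order-preserving automorphism of a nontrivial finitely generated bi-ordered group has a positive real eigenvalue on first rational homology. An eigenvector is written down directly from the ordering. No convex subgroups, ordered quotients, embedding theorems or fixed point theorems are used. The same calculation gives a quick proof of Ito's theorem on the Alexander polynomials of rationally homologically fibred knots in $S^3$.
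\end{abstract}


\maketitle

\section{Introduction}

Every knot group has a left-invariant ordering \cite{BRW, HS}, but only some have an ordering invariant on both sides. For fibred knots the Alexander polynomial often settles the matter. Perron and Rolfsen \cite{PR} showed that the group is bi-orderable when the roots of the polynomial all lie on the positive real axis, and Clay and Rolfsen found an obstruction in the other direction.

\begin{theorem}[{\cite[Theorem 1.1]{CR}}]\label{fibred}
If the group of a nontrivial fibred knot $K \subset S^3$ admits a bi-ordering, then $\Delta_K(t)$ has at least two positive real roots.
\end{theorem}

This result, and the applications to surgery and $L$-spaces in \cite{CR}, rest on the main theorem of that paper. Our purpose is to give it a simpler proof.

\begin{theorem}[{\cite[Theorem 1.4]{CR}}]\label{main}
Let $G$ be a nontrivial finitely generated group with a bi-ordering, and let $\phi$ be an order-preserving automorphism of $G$. Then the map induced by $\phi$ on $H_1(G;\Q)$ has a positive real eigenvalue.
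\end{theorem}

The earlier arguments known to us all begin with the structure theory of ordered groups. One finds a maximal proper convex subgroup $C$, shows that it is normal and invariant, orders $G/C$, checks that this ordering is Archimedean, and embeds $G/C$ in $\R$ by H\"older's theorem \cite{holder}. Clay and Rolfsen \cite{CR, CRbook} go on to order $(G/C)\otimes\Q$, construct an invariant half-space and apply Brouwer's fixed point theorem. In an extension to certain non-fibred knots, Ito \cite{ito} finishes instead with a theorem of Dubickas on polynomials with positive coefficients. The shortest route we know is that of Chiswell, Glass and Wilson \cite[Section 3]{CGW}. Their result concerns two-generator groups, but the method applies equally to Theorem \ref{main}. They finish with Hion's lemma \cite[Theorem 1.5.1]{MR}, which says that an order-preserving automorphism of a subgroup of $\R$ is multiplication by a positive number.

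We observe that the structure theory can be skipped. Let $g$ be the largest element of a finite symmetric generating set, and put
$$\tau(x) = \inf\{\, m/n \mid m \in \Z,\ n \ge 1,\ x^n \le g^m \,\}.$$
A few lines show that $\tau$ is a nonzero homomorphism $G \to \R$, and a few more that $\tau\circ\phi = \lambda\tau$ with $\lambda > 0$. That is the whole proof. It quotes nothing from the theory of ordered groups, and is about as long as a proof of H\"older's theorem alone.

The ingredients are classical. Measuring $x$ by comparing its powers with those of $g$ is H\"older's idea, and the inequality in Lemma \ref{sort} comes from a standard proof of his theorem (see \cite[Chapter 3]{DNR}). The one-sided infimum is familiar from the theory of states on partially ordered abelian groups \cite{goodearl}. Up to scale, $\tau$ is what is usually called the Conrad homomorphism \cite{conrad}. Lemma \ref{unique} is a version of Hion's lemma, and we use it as Hion's lemma is used in \cite{CGW}. The simplification lies in doing these calculations in $G$ itself. The Archimedean property is needed to make H\"older's map injective, but an eigenvector need only be nonzero. Thus the subgroup $C$, everything that must be proved about it and its quotient, and the proof of injectivity all drop out.

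Section 2 shows that $\tau$ is a homomorphism, and Section 3 proves Theorem \ref{main}. Section 4 deduces Theorem \ref{fibred} and gives a short proof of Ito's generalization for knots in $S^3$.

\section{Orderable groups}

A {\em bi-ordering} of a group is a total ordering such that $x \le y$ implies $axb \le ayb$ for all $a$ and $b$. Inequalities may then be multiplied: if $a \le b$ and $c \le d$, then $ac \le bc \le bd$. In particular they may be raised to positive powers. They are reversed by inversion, since $a \le b$ gives $b^{-1} = a^{-1}ab^{-1} \le a^{-1}bb^{-1} = a^{-1}$. We call a real-valued function $f$ on the group {\em monotone} if $x \le y$ implies $f(x) \le f(y)$.

\begin{lemma}\label{sort}
In a bi-ordered group, $(xy)^n \le \max(x^ny^n,\, y^nx^n)$ for all $x, y$ and all $n \ge 1$.
\end{lemma}

\begin{proof}
If $yx \le xy$, then replacing a subword $yx$ by $xy$ never decreases the value of a word, and such replacements sort $(xy)^n$ into $x^ny^n$. If $xy \le yx$, the opposite replacements sort it into $y^nx^n$.
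\end{proof}

In this section and the next, $G$ is a nontrivial finitely generated bi-ordered group. Choose a finite generating set closed under inverses, and let $g$ be its largest element. Then $g > 1$, and each generator lies between $g^{-1}$ and $g$. So a product $x$ of $k$ generators satisfies
\begin{equation}\label{bound}
g^{-k} \le x \le g^k.
\end{equation}
With $m$ ranging over the integers and $n$ over the positive integers, define
$$\tau(x) = \inf\{\, m/n \mid x^n \le g^m \,\}.$$

\begin{proposition}\label{hom}
The function $\tau$ is a monotone homomorphism from $G$ to the additive group $\R$, and $\tau(g) = 1$.
\end{proposition}

\begin{proof}
If $x \le y$, then $y^n \le g^m$ implies $x^n \le g^m$, so $\tau(x) \le \tau(y)$. Since $g^{kn} \le g^m$ exactly when $k \le m/n$, we have $\tau(g^k) = k$ for all $k \in \Z$. By (\ref{bound}), every value of $\tau$ is therefore finite.

Suppose $x^n \le g^m$ and $y^q \le g^p$, with $n, q \ge 1$. Then both $x^{nq}y^{nq}$ and $y^{nq}x^{nq}$ are at most $g^{mq+pn}$, and by Lemma \ref{sort} so is $(xy)^{nq}$. Hence $\tau(xy) \le m/n + p/q$, and taking infima gives
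\begin{equation}\label{sub}
\tau(xy) \le \tau(x) + \tau(y).
\end{equation}

The ordering is total, so for each fraction $m/n$ we have $x^n \le g^m$ or $(x^{-1})^n \le g^{-m}$. Thus every rational number is at least $\tau(x)$ or at most $-\tau(x^{-1})$, which forces $\tau(x) \le -\tau(x^{-1})$. Applying (\ref{sub}) to $y = x^{-1}(xy)$, we obtain
$$\tau(y) \le \tau(x^{-1}) + \tau(xy) \le -\tau(x) + \tau(xy).$$
So equality holds in (\ref{sub}).
\end{proof}

\begin{example}
Order $\Z^2$ lexicographically and take the generators $\pm(1,0)$ and $\pm(0,1)$. Then $g = (1,0)$ and $\tau(a,b) = a$. In particular, $\tau$ need not be injective.
\end{example}

\section{Eigenvalues}

Up to scale, the homomorphism just constructed is the only monotone one.

\begin{lemma}\label{unique}
If $f : G \to \R$ is a monotone homomorphism, then $f = c\,\tau$, where $c = f(g) \ge 0$.
\end{lemma}

\begin{proof}
We have $c \ge f(1) = 0$. If $x^n \le g^m$, then $nf(x) \le mc$, and taking the infimum over $m/n$ gives $f(x) \le c\,\tau(x)$. Replacing $x$ by $x^{-1}$ gives the opposite inequality.
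\end{proof}

Recall that $H_1(G;\Q) = (G/G')\otimes\Q$, where $G'$ is the commutator subgroup. A homomorphism $G \to \R$ induces a $\Q$-linear map $H_1(G;\Q) \to \R$. Once a basis of $H_1(G;\Q)$ is chosen, we represent the homomorphism by the real row vector of values of this map on the basis. The vector vanishes only if the homomorphism does.

Here is Theorem \ref{main}, with a formula for the eigenvalue.

\begin{theorem}\label{explicit}
Let $\phi$ be an order-preserving automorphism of $G$. Then
$$\lambda = \tau(\phi(g)) = \inf\{\, m/n \mid \phi(g)^n \le g^m \,\}$$
is a positive eigenvalue of the map induced by $\phi$ on $H_1(G;\Q)$.
\end{theorem}

\begin{proof}
The composite $\tau\circ\phi$ is a monotone homomorphism, so Lemma \ref{unique} gives $\tau\circ\phi = \lambda\tau$ with $\lambda \ge 0$. Evaluating at $\phi^{-1}(g)$ gives $1 = \lambda\,\tau(\phi^{-1}(g))$, so $\lambda > 0$. Let $M$ be the matrix of the induced map, acting on columns, and let $v \ne 0$ be the row vector representing $\tau$. The equation $\tau\circ\phi = \lambda\tau$ reads $vM = \lambda v$. Hence $\det(M - \lambda I) = 0$.
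\end{proof}

Since $\tau$ was defined without reference to $\phi$, the vector $v$ is a common eigenvector for all automorphisms preserving the given bi-ordering.

\section{Fibred and homologically fibred knots}

We first recall how Clay and Rolfsen obtain their result on fibred knots.

\begin{proof}[Proof of Theorem \ref{fibred}]
The fundamental group of the fibre is a nontrivial finitely generated normal subgroup of the knot group. Conjugation by a meridian preserves the bi-ordering it inherits, and acts on its first homology with characteristic polynomial $\Delta_K(t)$. Theorem \ref{main} gives a root $\lambda > 0$. By the symmetry of $\Delta_K$, the number $1/\lambda$ is also a root, and $\lambda \ne 1$ because $\Delta_K(1) = \pm 1$.
\end{proof}

Lemma \ref{unique} does not mention automorphisms, so it can be used when there is no fibration. Let $K \subset S^3$ be a knot of genus $h \ge 1$, let $\Sigma$ be a Seifert surface of genus $h$, and let $X$ be the knot exterior cut open along $\Sigma$. The groups $S = \pi_1(\Sigma)$ and $H = \pi_1(X)$ are nontrivial and finitely generated. Pushing $\Sigma$ to its two sides defines homomorphisms $i_+, i_- : S \to H$. We use two standard facts \cite[Chapters 4 and 8]{BZ}.

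\begin{itemize}
\item[(a)] The maps $i_\pm$ are injective, $H$ embeds in the knot group, and the knot group has an element $\mu$ with $\mu^{-1}i_+(s)\mu = i_-(s)$ for all $s \in S$.
\item[(b)] In suitable bases, $i_+$ and $i_-$ act on first homology by a $2h \times 2h$ Seifert matrix $V$ and its transpose. Up to a factor $\pm t^k$, we have $\Delta_K(t) = \det(V - tV^T)$.
\end{itemize}

The knot is {\em rationally homologically fibred} if the highest and lowest exponents in $\Delta_K(t)$ differ by $2h$. By (b), this means that $\det V \ne 0$. Nontrivial fibred knots and nontrivial alternating knots have this property. The next theorem is due to Ito, who also treats knots in rational homology spheres.

\begin{theorem}[\cite{ito}]
If a nontrivial rationally homologically fibred knot $K \subset S^3$ has bi-orderable group, then $\Delta_K(t)$ has a positive real root.
\end{theorem}

\begin{proof}
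Restrict a bi-ordering of the knot group to $H$, and pull it back to $S$ by $i_+$. Conjugation preserves a bi-ordering, so by (a) the map $i_-$ is order-preserving as well. Let $\tau_H$ and $\tau_S$ be the homomorphisms given by Proposition \ref{hom}, with row vectors $u$ and $w$. By Lemma \ref{unique}, $\tau_H\circ i_\pm = c_\pm\tau_S$ for some $c_\pm \ge 0$. By (b), this says
$$uV = c_+w, \qquad uV^T = c_-w.$$
As $u \ne 0$ and $V$ is invertible, both $c_+$ and $c_-$ are positive. For $\lambda = c_+/c_-$ we get $u(V - \lambda V^T) = 0$, and so $\Delta_K(\lambda) = 0$.
\end{proof}

\end{document}
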